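\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Optimal One-System Second Law with Information Exchange:
Role of Hidden Partners in Stochastic Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mean entropy production of a system coupled to a hidden, co-evolving partner equals twice the transfer entropy it receives plus a quantity fixed by its own trajectory statistics.
This identity strengthens the generalized second law.
It also leads to the optimal bound on the entropy production that uses no data on the partner, and we construct a controller that attains it.
In particular, a system whose observed dynamics is Markovian cannot have negative entropy production, and it pays at least twice the information it gains.
We further prove that the corresponding one-system fluctuation theorem does not exist.
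\end{abstract}

\maketitle

\textit{Introduction.}
The link between information and dissipation~\cite{Szilard,Landauer} has become a testable part of nonequilibrium physics~\cite{Toyabe,Berut,Parrondo}.
Its standard form is due to Sagawa and Ueda~\cite{SU}.
For a system $\bm X$ that evolves under the influence of a frozen partner $\bm Y$, they derived the fluctuation theorem (FT) and the second law (SL)
\begin{equation}
\langle e^{-\sigma+\Delta I}\rangle=1,\qquad
\langle\sigma\rangle\ge\langle\Delta I\rangle ,
\label{SU}
\end{equation}
where $\sigma$ is the entropy production (EP) of $\bm X$ and its baths, and $\Delta I$ is the change in mutual information.
They posed two problems: to let both systems evolve, and to find an FT in which only one system appears.
The first has been solved for causal networks and bipartite Markov processes~\cite{ItoSagawa,HBS14,HE,Shiraishi,Rosinberg}.
The SL has since been sharpened by transport, Fisher-information, and housekeeping terms~\cite{Nakazato,Matsumoto,Cho,Liu}.

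The second problem matters because the partner is often unobservable.
Existing one-system FTs concern the efficacy of a known feedback protocol~\cite{SUpre} or a coarse-grained EP~\cite{Esposito,Ehrich,CrooksStill}.
Methods of inference from partial observation bound the total EP or $\langle\sigma-\Delta I\rangle$~\cite{Harunari,Meer,Ertel,VSR,DiTerlizzi,Baiesi}.
To our knowledge, none of them bounds $\langle\sigma\rangle$ itself for an unknown partner, although this is the quantity that a demon makes negative.

A pair of spins $x,y=\pm1$ shows what is at stake.
Let $x$ flip at rate $e^{-f}$ when $x=y$ and at rate $e^{f}$ otherwise, with $f>0$.
Let $y$ flip at rate $1+(w-1)e^{-f}$ when $x=y$ and at rate $w$ otherwise.
As shown below, in the steady state $x$ alone is exactly an equilibrium telegraph process of unit rate, for all $f$ and $w$.
Nevertheless it gains information at the rate $f\tanh(f/2)$, and it produces entropy at exactly twice that rate.
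Could another partner feed the same information more cheaply, or draw heat from the bath, without changing the statistics of $x$?
Inequality~(\ref{SU}) allows both.

In this Letter, we show that neither is possible.
We derive an exact expression for $\langle\sigma\rangle$ in terms of the transfer entropy and the statistics of $\bm X$ alone, for arbitrary driving and mutual influence.
We then minimize $\langle\sigma\rangle$ over all partners compatible with those statistics.
This solves the second problem at the level of the SL.
We also show that it has no solution of the form $\langle e^{-\sigma+h}\rangle=1$, with $h$ a trajectory functional determined by the statistics of $\bm X$.

\textit{Setup.}
Let $\bm X$ and $\bm Y$ have finitely many states and form a Markov process on $0\le t\le\tau$.
System $\bm X$ jumps at rates $k_t(x\to x'|y)$, and $\bm Y$ jumps at rates $w_t(y\to y'|x)$.
They never jump simultaneously, and all rates are continuously differentiable in $t$.
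The transitions of $\bm X$ form a connected graph, on whose edges the rates are positive in both directions for all $y$.
The rates of $\bm Y$ are otherwise arbitrary, and $w=0$ is the case of Ref.~\cite{SU}.
We write $p_t$ for one-time distributions, $X$ and $Y$ for trajectories, and $r_t(x|y):=\sum_{x'}k_t(x\to x'|y)$ for the escape rate.

Suppose that $X$ jumps from $x_j^-$ to $x_j^+$ at times $t_j$, $j=1,\dots,N$.
Let $k_j$ be the rate of the $j$th jump, and $k_j'$ the rate of its reverse at the same $t$ and $y$.
Under local detailed balance, the EP is
\begin{equation}
\sigma:=\Delta s+\sum_j\ln\frac{k_j}{k_j'},\qquad
\Delta s:=\ln\frac{p_0(x_0)}{p_\tau(x_\tau)} .
\label{sigma}
\end{equation}
If several baths drive one transition, $k$ denotes their total rate.
The true mean EP is then at least $\langle\sigma\rangle$ by the log-sum inequality, so our lower bounds remain valid.

The part of the mutual-information change caused by $\bm X$ is~\cite{Shiraishi,Rosinberg}
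\begin{equation}
\Delta I:=\Delta s+\sum_j\ln\frac{p_{t_j}(x_j^+,y_{t_j})}{p_{t_j}(x_j^-,y_{t_j})}
+\int_0^\tau\!\frac{J_t(x_t,y_t)}{p_t(x_t,y_t)}\,dt ,
\label{flow}
\end{equation}
where $J_t$ is the contribution of the jumps of $\bm X$ to $\partial_tp_t(x,y)$.
Wherever $\Delta I$ appears, we assume $p_0(x,y)>0$.
For a frozen partner, Eq.~(\ref{flow}) is the $\Delta I$ of Ref.~\cite{SU}.
In general, its average is the integrated information flow, and both relations~(\ref{SU}) hold~\cite{HE,Shiraishi}.

An observer of $\bm X$ has access only to the path density $P[X]$.
Equivalently, the observer knows $p_0(x)$ and the history-dependent rates
\begin{equation}
\lambda_t(x_t\to x'):=\big\langle k_t(x_t\to x'|y_t)\,\big|\,X_{[0,t)}\big\rangle .
\end{equation}
Let $\lambda_j$ be this rate for the $j$th jump.
The transfer entropy~\cite{Schreiber} from $\bm Y$ to $\bm X$ is
\begin{equation}
T:=\Big\langle\sum_j\ln\frac{k_j}{\lambda_j}\Big\rangle\ge0 .
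\end{equation}
The backward transfer entropy $T^\dagger\ge0$ is the same quantity for the process read backward in time~\cite{Ito}.

Finally, the \emph{loop weight} $c_t(\gamma|y)$ of a closed walk $\gamma$ on the graph of $\bm X$ is the product of the rates along $\gamma$ at fixed $t$ and $y$.
The simplest example is the round trip $\kappa_j:=k_jk_j'$.
We denote by $Z_t$ the collection of all loop weights at $y=y_t$.

\textit{Main results.}
Our results rest on the following fact, proved later:
\emph{although $Z$ depends on the hidden state, the joint law of the trajectories $X$ and $Z$ is determined by $P[X]$.}
Hence
\begin{equation}
\Phi:=\Big\langle\Delta s+\sum_j\ln\frac{\lambda_j^2}{\kappa_j}\Big\rangle
\label{Phi}
\end{equation}
is a property of the statistics of $\bm X$ alone.
It is the average of the time-symmetric functional
\begin{equation}
\begin{split}
\phi:={}&\ln P[X|x_0]+\ln P[X|x_\tau]\\
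&+2\int_0^\tau r_t(x_t|y_t)\,dt-\sum_j\ln\kappa_j .
\end{split}
\label{phi}
\end{equation}
This functional obeys the two FTs
\begin{equation}
\big\langle e^{-(\sigma-\phi)/2}\big\rangle=1,\qquad
\big\langle e^{-(\sigma-\phi)/2+\Delta I}\big\rangle=1 ,
\label{FT}
\end{equation}
and the averages of their exponents are given by
\begin{equation}
\langle\sigma\rangle=\Phi+2T=\Phi+2\langle\Delta I\rangle+2T^\dagger .
\label{identity}
\end{equation}
Equality~(\ref{identity}) is our first main result.
Equalities~(\ref{FT}) by themselves are the known FTs for pathwise transfer entropies~\cite{Ito,Spinney}, rewritten through the splitting of a path weight into entropic and time-symmetric parts~\cite{Maes}.
What is new is that $\langle\phi\rangle$ requires no knowledge of the partner.

By Eq.~(\ref{identity}), the gap in the SL~(\ref{SU}) is exactly $\Phi+T+T^\dagger$, and $T+T^\dagger\ge|T-T^\dagger|=|\langle\Delta I\rangle|$.
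Therefore
\begin{equation}
\langle\sigma\rangle\ge\langle\Delta I\rangle
+\max\big\{0,\ \Phi+|\langle\Delta I\rangle|\big\}.
\label{SL}
\end{equation}
The correction contains only the information flow itself and data on $\bm X$.

We next remove the partner altogether.
Let $\tilde\lambda_t$ be the average of $k_t$ given the past of both $X$ and $Z$.
Then
\begin{equation}
\langle\sigma\rangle\ge
\Phi^*:=\Big\langle\Delta s+\sum_j\ln\frac{\tilde\lambda_j^2}{\kappa_j}\Big\rangle\ge\Phi ,
\label{opt}
\end{equation}
and $\Phi^*$ is also determined by $P[X]$.
Our second main result is that \emph{this bound is optimal: there is a partner with exactly the same $P[X]$ and with $\langle\sigma\rangle=\Phi^*$.}
This partner has finitely many continuous variables, a case to which inequality~(\ref{opt}) also applies.
For attainment, we assume that the partition of the states of $\bm Y$ by their loop weights does not change in time.
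This holds for all time-independent rates.
It also holds under arbitrary driving when $y$ enters only through an energy, as in
$k_t(x\to x'|y)=\nu_t(x\to x')e^{-\beta[E_t(x',y)-E_t(x,y)]/2}$.
In the latter case $Z$ is deterministic and $\Phi^*=\Phi$.

The bounds are simplest when $P[X]$ is itself Markovian.
Then $\Phi$ is the ordinary mean EP $\sigma_{\rm M}\ge0$ of the observed chain, and
\begin{equation}
\langle\sigma\rangle\ge\sigma_{\rm M}+2\max\{0,\langle\Delta I\rangle\}.
\label{Markov}
\end{equation}
This is strictly stronger than the SL~(\ref{SU}) whenever $\langle\Delta I\rangle\neq0$.
For every observed chain with positive rates and initial distribution, and every real value of $\langle\Delta I\rangle$, some finite partner attains it.

The functional $\phi$ in Eqs.~(\ref{FT}) still contains $y$, although its average does not.
Our third result shows that no such relation can be free of $y$ once the coefficient of $\sigma$ exceeds $1/2$.
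Let $P[X]$ be the telegraph process.
For every real functional $h[X]$ and every $a>1/2$,
\begin{equation}
\sup\big\langle e^{-a\sigma+h[X]}\big\rangle=\infty ,
\label{nogo}
\end{equation}
where the supremum is over two-state partners that reproduce $P[X]$.
Thus no rule that constructs $h$ from $P[X]$ can make $\langle e^{-\sigma+h}\rangle=1$ hold in general.

We now apply these results to measurement, feedback control, and Langevin systems.

\textit{Measurement.}
Let $\bm X$ be a memory that gains information $I:=\langle\Delta I\rangle>0$.
Equality~(\ref{identity}) gives $\langle\sigma\rangle\ge\Phi+2I$.
A memory that looks Markovian therefore pays at least $2I$, twice the cost found in Ref.~\cite{SU}.
Conversely, the cost can approach $I$ only if $\Phi$ approaches $-I$ or a lower value.
An efficient measurement thus leaves a visible non-Markovian signature in the memory.

Hartich, Barato, and Seifert~\cite{HBS16} proved that a stationary sensor with maximal sensory capacity, $I=T$, has efficiency $I/\langle\sigma\rangle\le1/2$ (see also Ref.~\cite{MatsumotoSagawa}).
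Their condition forces $\lambda_t$ to be memoryless, so their result is a special case of inequality~(\ref{Markov}).
Equality~(\ref{identity}) replaces it by the exact relation $\langle\sigma\rangle/I=2T/I+\Phi/I$, valid at any capacity and outside the steady state.

\textit{Feedback control.}
Let $\bm Y$ be a demon acting on $\bm X$.
Its gain $-\langle\sigma\rangle$ is at most $-\Phi^*$, however much correlation it consumes.
In particular, it gains nothing if the controlled system looks Markovian.
At fixed statistics of $\bm X$, each nat of transfer entropy into $\bm X$ lowers the gain by two nats.

Equality~(\ref{identity}) can also be read as $T=(\langle\sigma\rangle-\Phi)/2$.
The transfer entropy from an unobserved source is then fixed by the heat and the trajectories of the receiver.
In equilibrium, $T=-\Phi/2$, and the trajectories suffice.
If $\bm Y$ satisfies the same assumptions as $\bm X$, adding the two identities gives
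\begin{equation}
\langle\sigma_{\bm X}+\sigma_{\bm Y}\rangle
=\Phi_{\bm X}+\Phi_{\bm Y}+2(I_{\rm path}-I_0).
\label{both}
\end{equation}
Here $I_{\rm path}$ is the mutual information between the two trajectories, and $I_0$ is that between the initial states.
Dissipation is known not to bound the rate of $I_{\rm path}$~\cite{BHS}.
Equality~(\ref{both}) shows that the missing terms are one-system quantities.

\textit{Langevin systems.}
Let a coordinate obey $dx=F_t(x,y)\,dt+\sqrt{2D}\,dB_t$, where $B_t$ is a Wiener process.
We assume that $F$ is smooth with bounded derivatives, that $w$ is bounded, and that $x$ has finite moments.
The EP is $\sigma=\Delta s+D^{-1}\!\int F\circ dx$.
The identity $\langle\sigma\rangle=\Phi+2T$ then holds with
\begin{equation}
\Phi=\langle\Delta s\rangle+\int_0^\tau\frac{\langle\hat F_t^2\rangle+C_t}{2D}\,dt .
\label{PhiL}
\end{equation}
Here $\hat F_t$ is the mean velocity given the past of $x$, and
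\begin{equation}
C_t:=\lim_{\epsilon\to0}\epsilon^{-2}
\big\langle(x_{t+\epsilon}-x_t)(x_t-x_{t-\epsilon})\big\rangle .
\end{equation}
The same short-time correlation is used to infer the traffic in Refs.~\cite{VSR,DiTerlizzi}.

In a steady state, let $S(\omega)$ be the power spectrum of $x$, and let $u:=\omega^2S/2D$.
We assume that $u-1$ and its Fourier transform are integrable.
The EP rate then satisfies
\begin{equation}
\dot\sigma\ge\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\big[2(u-1)-\ln u\big].
\label{spectral}
\end{equation}
This holds for nonlinear forces and for feedback.
Unlike the Harada--Sasa equality~\cite{Harada}, it needs no response measurement.
For an isolated harmonic trap of relaxation rate $\mu$, we have $u=\omega^2/(\omega^2+\mu^2)$, and both sides vanish.

\textit{Derivation of the main results.}
We begin with the claim that $P[X]$ determines the law of $(X,Z)$.
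Summing over $Y$ gives the matrix product
\begin{equation}
P[X]=\bm 1^{\top}U_NK_N\cdots U_1K_1U_0\,p_0(x_0,\cdot).
\label{product}
\end{equation}
The matrix $K_j$ is diagonal, with entries $k_{t_j}(x_j^-\to x_j^+|y)$.
The matrix $U_j$ propagates $y$ between two jumps of $x$, with the generator of $\bm Y$ minus $r_t(x|y)$ on the diagonal.
The density~(\ref{product}) is continuous in the jump times, so its pointwise values are fixed by the law of $X$.

Choose a time $t$ at which $X$ does not jump, and a closed walk $\gamma$ starting from $x_t$.
Insert this walk into $X$ within the interval $(t,t+\epsilon)$.
As $\epsilon\to0$, the propagators inside the walk tend to the identity.
The product~(\ref{product}) then acquires the diagonal factor $c_t(\gamma|y)$ at time $t$.
If $X^\epsilon$ contains walks $\gamma_1,\dots,\gamma_n$ inserted at times $s_1,\dots,s_n$, we obtain
\begin{equation}
\lim_{\epsilon\to0}\frac{P[X^\epsilon]}{P[X]}
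=\Big\langle\prod_{i=1}^n c_{s_i}(\gamma_i|y_{s_i})\,\Big|\,X\Big\rangle .
\label{loops}
\end{equation}
Times may coincide, because a concatenation of closed walks is a closed walk.
Thus $P[X]$ fixes all mixed moments of these bounded variables, and hence their joint law given $X$.

A walk $\gamma$ based elsewhere is reached by a path $\eta$ from $x_t$, and $c(\gamma)=c(\eta\gamma\eta^{-1})/c(\eta\eta^{-1})$.
All finite-dimensional distributions of $Z$ given $X$ are therefore fixed.
Since $Z$ is right-continuous, the claim follows.
Both $\kappa_j$ and $\tilde\lambda_t$ are determined by the process $(X,Z)$, so $\Phi$ and $\Phi^*$ depend only on $P[X]$.

This argument needs only that the propagators act as the identity on continuous functions over short intervals.
It therefore also covers partners with continuous variables in a compact set that obey smooth differential equations between jumps.
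Short-time limits of waiting times were used in a related way to infer network structure in Refs.~\cite{Meer,Maier}.

We next derive Eqs.~(\ref{FT}) and (\ref{identity}).
The joint density factorizes as
\begin{equation}
P[X,Y]=p_0(x_0,y_0)\,P[X\|Y]\,P[Y\|X],
\label{causal}
\end{equation}
where $P[X\|Y]:=e^{-\int r\,dt}\prod_jk_j$ is the density of $X$ when $x_0$ is given and $Y$ is imposed as a protocol.
The factor $P[Y\|X]$ is defined likewise.
Let $\Theta:=\ln(P[X\|Y]/P[X|x_0])$.
Using $k_j/k_j'=k_j^2/\kappa_j$ and $P[X|x_\tau]=e^{\Delta s}P[X|x_0]$, we find
\begin{equation}
\sigma-\phi=2\Theta
\label{pathwise}
\end{equation}
on every trajectory.
Moreover,
\begin{equation}
\langle e^{-\Theta}\rangle
=\int\! dX\,dY\,p_0(x_0,y_0)\,P[X|x_0]\,P[Y\|X]=1 ,
\label{norm}
\end{equation}
where we integrate over $Y$ first.
No trajectory is missed, because the rates of $\bm X$ are positive.
This proves the first of Eqs.~(\ref{FT}).

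The marginal density is $P[X|x_0]=e^{-\int\Lambda\,dt}\prod_j\lambda_j$, with $\Lambda_t:=\sum_{x'}\lambda_t(x_t\to x')$~\cite{Bremaud}.
Both $\int r\,dt$ and $\int\Lambda\,dt$ have mean $\langle N\rangle$.
Hence $\langle\Theta\rangle=T$ and $\langle\phi\rangle=\Phi$, and Eq.~(\ref{pathwise}) gives $\langle\sigma\rangle=\Phi+2T$.
Equality~(\ref{both}) follows because Eq.~(\ref{causal}) implies $\langle\Theta_{\bm X}+\Theta_{\bm Y}\rangle=I_{\rm path}-I_0$.

Read backward in time, the pair is again a bipartite Markov process.
Its rates for $\bm X$ are
\begin{equation}
k_t^\dagger(x'\to x|y)=k_t(x\to x'|y)\,\frac{p_t(x,y)}{p_t(x',y)} ,
\end{equation}
so its escape rate is $r^\dagger=r+J/p$.
Let $\Theta^\dagger:=\ln(P^\dagger[X\|Y]/P[X|x_\tau])$ be the counterpart of $\Theta$.
Comparing the two path weights term by term with Eq.~(\ref{flow}) gives $\Theta-\Theta^\dagger=\Delta I$.
Equality~(\ref{norm}) for the backward process reads $\langle e^{-\Theta^\dagger}\rangle=1$, and $\langle\Theta^\dagger\rangle=T^\dagger$.
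These are the remaining parts of Eqs.~(\ref{FT}) and (\ref{identity}).

For inequality~(\ref{opt}), we note that
\begin{equation}
\langle\sigma\rangle-\Phi^*
=2\int_0^\tau\! dt\sum_{x'}\Big\langle k_t\ln\frac{k_t}{\tilde\lambda_t}\Big\rangle ,
\end{equation}
where both rates refer to $x_t\to x'$.
This is nonnegative by Jensen's inequality, since $\tilde\lambda_t$ is a conditional average of $k_t$.
The same argument with $(\tilde\lambda_t,\lambda_t)$ in place of $(k_t,\tilde\lambda_t)$ gives $\Phi^*\ge\Phi$.

We now construct the optimal partner.
Fix a rooted spanning tree of the graph of $\bm X$.
Let $g_t(x,y)$ be the product of $\sqrt{k/k'}$ along the tree path from the root to $x$, where $k$ is the rate away from the root and $k'$ is its reverse.
Define $\bar k$ by
\begin{equation}
k_t(x\to x'|y)=\bar k_t(x\to x'|y)\,\frac{g_t(x',y)}{g_t(x,y)} .
\label{gauge}
\end{equation}
The rates $k$ and $\bar k$ have the same loop weights.
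On a tree edge, $\bar k=\sqrt{kk'}$ in both directions.
On any other edge, $\bar k$ is the weight of the cycle that it closes, divided by factors $\sqrt{kk'}$ of tree edges.
Hence $\bar k$ depends on $y$ only through the class $\zeta$ of states with the same loop weights.
By our assumption on the partition, the history of $Z$ is equivalent to that of $\zeta$.

Let $\pi_t(y)$ be the distribution of $y_t$ given the histories of $x$ and $\zeta$.
Between jumps, it obeys the usual filtering equation, a closed differential equation that depends on $(t,x,\zeta)$.
The class jumps to $\zeta'$ at rate $\sum_{y'\in\zeta'}\sum_y\pi(y)w(y\to y'|x)$, and $\pi$ is then updated by Bayes' rule.
When $x$ jumps, $\pi(y)$ is multiplied by $k(x\to x'|y)$ and renormalized.
Because of this last update, $\pi$ is not an admissible partner.

We remove the update by a discrete version of Clark's transformation in robust filtering~\cite{Clark}.
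Define the normalized vector
\begin{equation}
m_t(y)\propto\pi_t(y)/g_t(x_t,y).
\end{equation}
By Eq.~(\ref{gauge}), $m$ does not change when $x$ jumps.
Since $\pi$ is recovered from $(t,x,m)$, the system $\bm Y':=(\zeta,m)$ forms a bipartite Markov process with $\bm X$.
The statistics of $\bm X$ are unchanged, as $\bm Y'$ is a function of the original history.
In this process, $\bm X$ jumps at rates
\begin{equation}
\sum_y\pi(y)k(x\to x'|y)
=\bar k(x\to x'|\zeta)\frac{\sum_ym(y)g(x',y)}{\sum_ym(y)g(x,y)} .
\end{equation}
The rate of the $j$th jump is thus $\tilde\lambda_j$.
The right-hand side shows that its reverse at fixed $(\zeta,m)$ has rate $\kappa_j/\tilde\lambda_j$.
Equation~(\ref{sigma}) then gives $\langle\sigma\rangle=\Phi^*$, which proves optimality.

If $P[X]$ is Markovian, the left-hand side of Eq.~(\ref{loops}) is the product of the observed rates along the walks.
The loop weights then have zero variance, and $\kappa_j=\lambda_j\lambda_j'$, where $\lambda_j'$ is the observed reverse rate.
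This gives $\Phi=\sigma_{\rm M}$ and inequality~(\ref{Markov}).

To attain that inequality, let $\bm Y$ be a passive observer with the same states as $\bm X$.
It starts from an independent uniform distribution, jumps to $y=x$ at rate $\Gamma\ge1$, and jumps to every other state at rate $1$.
Then $T=0$ and $\langle\sigma\rangle=\sigma_{\rm M}$, while
\begin{equation}
\langle\Delta I\rangle=-\int_0^\tau\! dt\sum_{x,x'}p_t(x)\lambda_t(x\to x')\,\mathcal D_t(x,x').
\end{equation}
Here $\mathcal D_t$ is the relative entropy of $p_t(y|x)$ with respect to $p_t(y|x')$.
This expression is continuous in $\Gamma$ and vanishes at $\Gamma=1$.
It tends to $-\infty$ as $\Gamma\to\infty$, because $p_t(y|x)\to\delta_{yx}$ for $t>0$.
All values $\langle\Delta I\rangle\le0$ are thus covered.
For positive values, attach the observer to the time-reversed chain, and then reverse the joint process.
This restores $P[X]$ and exchanges $T$ with $T^\dagger$.
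We obtain $T^\dagger=0$ and $\langle\sigma\rangle=\sigma_{\rm M}+2\langle\Delta I\rangle$.

We return to the two spins.
In the basis $(y=x,\ y=-x)$, the generator $A$ between flips of $x$ and the matrix $K$ of a flip are
\begin{equation}
A=\begin{pmatrix}-v-e^{-f}&w\\ v&-w-e^{f}\end{pmatrix},\quad
K=\begin{pmatrix}0&e^{f}\\ e^{-f}&0\end{pmatrix},
\end{equation}
where $v:=1+(w-1)e^{-f}$.
The vector $\pi=(q,1-q)^\top$ with $q:=e^f/(1+e^f)$ satisfies $A\pi=-\pi$ and $K\pi=\pi$.
It is therefore stationary, and Eq.~(\ref{product}) gives $P[X|x_0]=e^{-\tau}$, the unit-rate telegraph process.
A flip aligns the spins with probability $q$ and misaligns them otherwise.
It contributes $\pm2f$ to $\sigma$ and $\pm f$ to $\Delta I$, which gives the rates quoted in the Introduction.

In this model $\kappa_j=1$ and $\Delta s=0$, so the weight $e^{-a\sigma}$ replaces each $k_j$ by $k_j^{1-2a}$.
As $w\to\infty$, the second eigenvalue of $A$ tends to $-\infty$, and $e^{At}\to e^{-t}\pi\bm1^\top$ for $t>0$.
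Hence $\langle e^{-a\sigma}|X\rangle\to R^N$, with
\begin{equation}
R:=\frac{\cosh[(2a-1/2)f]}{\cosh(f/2)} .
\end{equation}
By Fatou's lemma, the supremum in Eq.~(\ref{nogo}) is at least $\langle e^{h}R^N\rangle$.
For $a>1/2$, this diverges as $f\to\infty$, which proves Eq.~(\ref{nogo}).

Finally, we treat the Langevin case.
The mean of $x_{t+\epsilon}-x_t$, given the joint past, is $\epsilon F_t+O(\epsilon^2)$.
It\^o's formula gives
$\langle F_t\,(x_t-x_{t-\epsilon})\rangle=\epsilon\langle F^2+2D\partial_xF\rangle+o(\epsilon)$.
Thus $C_t=\langle F^2+2D\partial_xF\rangle$.
The mean rate of entropy flow to the bath is then
\begin{equation}
\frac{\langle F^2\rangle}{D}+\langle\partial_xF\rangle
=\frac{\langle F^2\rangle+C_t}{2D}.
\label{heat}
\end{equation}
The transfer entropy is $T=\int dt\,\langle(F-\hat F)^2\rangle/4D$~\cite{Weissman}.
Since $\langle F^2\rangle=\langle\hat F^2\rangle+\langle(F-\hat F)^2\rangle$, we obtain Eq.~(\ref{PhiL}).

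In a steady state, the regular part of the velocity correlation has Fourier transform $2D(u-1)$, so $C=2D\int(u-1)\,d\omega/2\pi$.
We bound $\langle F^2\rangle$ by linear prediction, following the Kolmogorov--Szeg\H{o} method.
For $\psi_t:=\int_{-\infty}^t b(t-s)\,dx_s$, the inequality $\langle F^2\rangle\ge2\langle F\psi\rangle-\langle\psi^2\rangle$ reads
\begin{equation}
\frac{\langle F^2\rangle}{2D}\ge\int\frac{d\omega}{2\pi}
\big[u-u\,|1-\hat b|^2-2\,{\rm Re}\,\hat b\big],
\label{predict}
\end{equation}
where $\hat b$ is the Fourier transform of the causal kernel $b$.

Let $\ell(\omega)$ be real, even, smooth, and rapidly decreasing.
Let $\alpha$ be its inverse Fourier transform restricted to positive times, so that $2\,{\rm Re}\,\hat\alpha=\ell$.
Choose $1-\hat b=e^{-\hat\alpha}$, which means $b=\alpha-\frac12\alpha*\alpha+\cdots$.
This kernel is causal and $b(0^+)=\alpha(0^+)$, so $\int2\,{\rm Re}\,\hat b\,d\omega=\int\ell\,d\omega$.
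The integrand in Eq.~(\ref{predict}) may then be replaced by $u(1-e^{-\ell})-\ell$.
Letting $\ell$ approach $\ln u$ through smoothed truncations gives the supremum $\int(u-1-\ln u)\,d\omega/2\pi$.
Inserting this into Eq.~(\ref{heat}) proves inequality~(\ref{spectral}).

\textit{Concluding remarks.}
The trajectory statistics of one system fix its mean EP up to twice the transfer entropy that it receives.
This identity strengthens the SL with information exchange to inequality~(\ref{SL}) and leads to the optimal one-system bound~(\ref{opt}).
The corresponding one-system FT is excluded by Eq.~(\ref{nogo}).

The results have three limitations.
First, we assume bipartite Markov dynamics, whereas Ref.~\cite{SU} needs only a detailed FT for a frozen partner.
Second, $\Phi$ requires a time resolution finer than the response time of the partner, and a faster demon can escape a slower observer.
Sampling repeated round trips can be avoided, however: by Jensen's inequality, replacing $\kappa_j$ in Eq.~(\ref{Phi}) by $\langle\kappa_j|X\rangle$ gives a lower bound on $\Phi$ that involves a single round trip.
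Third, we have minimized the EP at a prescribed information flow only for Markovian statistics.
The general case, and partners that jump together with the system, remain open.

\begin{thebibliography}{99}
\bibitem{Szilard} L. Szilard, Z. Phys. \textbf{53}, 840 (1929).
\bibitem{Landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).
\bibitem{Toyabe} S. Toyabe \textit{et al.}, Nat. Phys. \textbf{6}, 988 (2010).
\bibitem{Berut} A. B\'erut \textit{et al.}, Nature \textbf{483}, 187 (2012).
\bibitem{Parrondo} J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. \textbf{11}, 131 (2015).
\bibitem{SU} T. Sagawa and M. Ueda, Phys. Rev. Lett. \textbf{109}, 180602 (2012).
\bibitem{ItoSagawa} S. Ito and T. Sagawa, Phys. Rev. Lett. \textbf{111}, 180603 (2013).
\bibitem{HBS14} D. Hartich, A. C. Barato, and U. Seifert, J. Stat. Mech. (2014) P02016.
\bibitem{HE} J. M. Horowitz and M. Esposito, Phys. Rev. X \textbf{4}, 031015 (2014).
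\bibitem{Shiraishi} N. Shiraishi and T. Sagawa, Phys. Rev. E \textbf{91}, 012130 (2015).
\bibitem{Rosinberg} M. L. Rosinberg and J. M. Horowitz, EPL \textbf{116}, 10007 (2016).
\bibitem{Nakazato} M. Nakazato and S. Ito, Phys. Rev. Research \textbf{3}, 043093 (2021).
\bibitem{Matsumoto} K. Matsumoto, S.-i. Sasa, and A. Dechant, J. Stat. Mech. (2025) 093202.
\bibitem{Cho} D. Cho and H. Jeong, arXiv:2512.24877.
\bibitem{Liu} C. Liu, Q. Zeng, and J. Wang, arXiv:2612.47063.
\bibitem{SUpre} T. Sagawa and M. Ueda, Phys. Rev. E \textbf{85}, 021104 (2012).
\bibitem{Esposito} M. Esposito, Phys. Rev. E \textbf{85}, 041125 (2012).
\bibitem{Ehrich} J. Ehrich and A. Engel, Phys. Rev. E \textbf{96}, 042129 (2017).
\bibitem{CrooksStill} G. E. Crooks and S. Still, EPL \textbf{125}, 40005 (2019).
\bibitem{Harunari} P. E. Harunari, A. Dutta, M. Polettini, and \'E. Rold\'an, Phys. Rev. X \textbf{12}, 041026 (2022).
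\bibitem{Meer} J. van der Meer, B. Ertel, and U. Seifert, Phys. Rev. X \textbf{12}, 031025 (2022).
\bibitem{Ertel} B. Ertel and U. Seifert, arXiv:2312.08246.
\bibitem{VSR} I. Di Terlizzi \textit{et al.}, Science \textbf{383}, 971 (2024).
\bibitem{DiTerlizzi} I. Di Terlizzi, arXiv:2502.07540.
\bibitem{Baiesi} M. Baiesi and I. Di Terlizzi, arXiv:2609.39654.
\bibitem{Schreiber} T. Schreiber, Phys. Rev. Lett. \textbf{85}, 461 (2000).
\bibitem{Ito} S. Ito, Sci. Rep. \textbf{6}, 36831 (2016).
\bibitem{Spinney} R. E. Spinney, J. T. Lizier, and M. Prokopenko, arXiv:1712.09715.
\bibitem{Maes} C. Maes, Phys. Rep. \textbf{850}, 1 (2020).
\bibitem{HBS16} D. Hartich, A. C. Barato, and U. Seifert, Phys. Rev. E \textbf{93}, 022116 (2016).
\bibitem{MatsumotoSagawa} T. Matsumoto and T. Sagawa, Phys. Rev. E \textbf{97}, 042103 (2018).
\bibitem{BHS} A. C. Barato, D. Hartich, and U. Seifert, Phys. Rev. E \textbf{87}, 042104 (2013).
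\bibitem{Harada} T. Harada and S.-i. Sasa, Phys. Rev. Lett. \textbf{95}, 130602 (2005).
\bibitem{Maier} A. M. Maier, U. Seifert, and J. van der Meer, arXiv:2504.16015.
\bibitem{Bremaud} P. Br\'emaud, \textit{Point Processes and Queues} (Springer, New York, 1981).
\bibitem{Clark} J. M. C. Clark, in \textit{Communication Systems and Random Process Theory}, edited by J. K. Skwirzynski (Sijthoff and Noordhoff, 1978).
\bibitem{Weissman} T. Weissman, Y.-H. Kim, and H. H. Permuter, IEEE Trans. Inf. Theory \textbf{59}, 1271 (2013).
\end{thebibliography}

\end{document}
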